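\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\title[Sharp Dirac eigenvalue estimates and the Weyl tensor]{Sharp eigenvalue estimates for the Dirac operator in terms of the Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the lower bounds of Friedrich and Kirchberg for the Dirac spectrum of compact spin manifolds with divergence free Weyl tensor. The new bound is attained in every dimension $n\ge4$, and we determine its limiting case for $n=4$. It extends to all compact spin manifolds, with an asymptotically optimal dependence on the divergence of the Weyl tensor.
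\end{abstract}
\maketitle
\tableofcontents

%---------------------------------------------------------------
\section{Introduction}\noindent
%---------------------------------------------------------------
Friedrich's inequality \cite{FR} bounds the eigenvalues $\lambda$ of the Dirac operator $D$ on a compact Riemannian spin manifold $M^n$ by the minimum $R_0$ of the scalar curvature,
\[
\lambda^2\ \ge\ \frac{nR_0}{4(n-1)}\,.
\]
Hijazi \cite{Hi} found a conformal refinement, and Kirchberg \cite{K1} a stronger bound for K\"ahler manifolds. For manifolds with divergence free Weyl tensor $W$, Friedrich and Kirchberg \cite[Theorem 3.1]{FK} proved
\begin{equation}\label{old}
\lambda^2\ \ge\ \frac{1}{8(n-1)}\Big((2n-1)R_0+\sqrt{R_0^2+\varepsilon_n\,(4\nu_0/\mu_0)^2}\Big)
\end{equation}
with $\varepsilon_n=\frac{n-1}{n}$. Here $\mu_0$ is a maximum norm of $W$, and $\nu_0$ is the lowest eigenvalue of a nonnegative endomorphism that is quadratic in $W$. Kirchberg \cite{K2} raised the constant to $\varepsilon_n=\frac{n}{n-1}$, gave a version for arbitrary Weyl tensors, and left open whether his two bounds are ever attained. They are the best estimates of this type known to us.

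In this paper we replace \eqref{old} by
\begin{equation}\label{new}
\lambda^2\ \ge\ \frac{n}{4(n-1)}\Big(R_0+\frac{2\nu_0}{\beta_0}\Big)\ \ge\ \frac{n}{4(n-1)}\Big(R_0+\frac{2\nu_0}{(n-2)\mu_0}\Big)\,,
\end{equation}
where $\beta_0$ is the largest eigenvalue of the action of $W$ on the twistor bundle. For $R_0>0$ the gain over Friedrich's inequality is now linear in $\nu_0/\mu_0$, whereas in \eqref{old} it vanishes to second order. The first bound in \eqref{new} is attained by every product $S^p\times S^q$ of round spheres with $p,q\ge2$, and the second one by $S^p\times S^p$. So the constant $2/(n-2)$ is optimal for even $n$; for odd $n$ we only show that it is optimal up to a factor $1+O(1/n)$. We also obtain a refinement of Hijazi's inequality. In Section 4 we determine the limiting case for $n=4$; for $n\ge5$ the limiting manifolds are not classified here. In Section 5 we extend \eqref{new} to all compact spin manifolds and answer Kirchberg's question. Metrics on the torus show that the divergence of $W$ has to enter such an extension, and that our dependence on it is asymptotically optimal.

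The underlying integral formula is that of \cite{FK} and \cite{K2}. There it is used through the squared norm of a modified twistor operator. We use it linearly instead, together with a sharp algebraic estimate on the twistor bundle.

%---------------------------------------------------------------
\section{Curvature endomorphisms of the twistor bundle}\noindent
%---------------------------------------------------------------
Throughout, $(M^n,g)$ is a compact connected Riemannian spin manifold without boundary, $n\ge4$, and $W\not\equiv0$. We write $S$ for the spinor bundle, $\lan\cdot,\cdot\ran$ for the real part of its Hermitian product, and $(e_1,\dots,e_n)$ for a local orthonormal frame. Clifford multiplication satisfies $e_ie_j+e_je_i=-2\delta_{ij}$, and $e_i\wedge e_j$ acts as $e_ie_j$ for $i\neq j$. The curvature tensor $K$ has the components $K_{ijkl}=g(K(e_i,e_j)e_l,e_k)$ and acts on $\Lambda^2$ by $K(e_i\wedge e_j)=\sum_{k<l}K_{ijkl}\,e_k\wedge e_l$. Thus $K=\mathrm{id}$ on the unit sphere. The same conventions apply to $W$. Following \cite{FK}, we put
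\[
B_{ij}\ =\ B(e_i,e_j)\ :=\ -\frac14\sum_{k,l}W_{ijkl}\,e_ke_l\,,\qquad H\ :=\ -\sum_{i,j}B_{ij}B_{ij}\,.
\]
Let $C_{ij}$ be the curvature of $S$, and let $A=\frac1{n-2}\big(\Ric-\frac{R}{2(n-1)}\big)$ be the Schouten tensor. We shall use the standard identities
\begin{gather}
B_{ij}^*\ =\ -B_{ij}\ =\ B_{ji}\,,\qquad \sum_ie_iB_{ij}\ =\ 0\ =\ \sum_iB_{ij}e_i\,,\label{B}\\
C_{ij}\ =\ B_{ij}-\tfrac12\big(e_i\,A(e_j)-e_j\,A(e_i)\big)\,.\notag
\end{gather}
They show that $H$ is selfadjoint and nonnegative, and that
\begin{equation}\label{BC}
\sum_{i,j}B_{ij}C_{ij}\ =\ -H\,.
\end{equation}

We write elements of $TM^n\otimes S$ as $\Phi=(\Phi_1,\dots,\Phi_n)$. The twistor bundle $\cT$ is defined by the equation $\sum_ie_i\Phi_i=0$, and $\cT^\perp$ consists of the elements $(e_1\varphi,\dots,e_n\varphi)$. By \eqref{B}, the endomorphism
\[
(\cB\Phi)_i\ :=\ \sum_jB_{ij}\Phi_j
\]
is selfadjoint and trace free, preserves $\cT$ and vanishes on $\cT^\perp$. At each point of $M^n$ we consider four numbers:
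\begin{itemize}
\item $\nu$, the smallest eigenvalue of $H$;
\item $\beta$, the largest eigenvalue of $\cB$;
\item $w$, the largest eigenvalue of $W$ on $\Lambda^2$;
\item $\mu$, the maximum of the operator norm $\|B(X,Y)\|$ over orthonormal pairs $X,Y$.
\end{itemize}
The last three are positive wherever $W\ne0$. We put
\[
\nu_0:=\min\nu\,,\qquad\beta_0:=\max\beta\,,\qquad w_0:=\max w\,,\qquad\mu_0:=\max\mu\,.
\]
Then $\nu_0$ and $\mu_0$ are the numbers used in \cite{FK} and \cite{K2}.

Branson and Hijazi \cite{BH} estimated the action of $W$ on $\cT$ by the eigenvalues of $W$ in their study of the Rarita--Schwinger operator. We need the following sharp estimate. It is purely algebraic and holds for any tensor with the symmetries of a Weyl tensor.

\begin{lem}\label{alg}
At every point, $\ \beta\le\frac{n-2}{2}\,w\ $ and $\ w\le2\mu$.
\end{lem}

\begin{proof}
Given $\Phi\in\cT$, define a spinor valued $2$-form by $\Psi_{ij}:=e_i\Phi_j-e_j\Phi_i$. Since $\sum_je_je_i\Phi_j=-2\Phi_i$, its length is given by
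\[
|\Psi|^2\ =\ \sum_{i<j}|\Psi_{ij}|^2\ =\ n|\Phi|^2+\sum_{i,j}\lan e_je_i\Phi_j,\Phi_i\ran\ =\ (n-2)|\Phi|^2\,.
\]
The tensor $W$ is trace free, and $W_{ijkl}-W_{kjil}=W_{kilj}$ by the Bianchi identity. Hence
\[
\sum_{i,k}W_{ijkl}\,e_ke_i\ =\ \frac12\sum_{i,k}W_{kilj}\,e_ke_i\ =\ -2B_{lj}\,.
\]
Letting $W$ act on the first factor of $\Lambda^2\otimes S$, we find
\[
\lan W\Psi,\Psi\ran\ =\ \sum_{i,j,k,l}W_{ijkl}\lan e_i\Phi_j,e_k\Phi_l\ran\ =\ 2\sum_{j,l}\lan B_{lj}\Phi_j,\Phi_l\ran\ =\ 2\lan\cB\Phi,\Phi\ran\,.
\]
Therefore $2\lan\cB\Phi,\Phi\ran\le w|\Psi|^2=(n-2)w|\Phi|^2$, which is the first inequality.

Now let $W\tau=w\tau$ with $\tau\neq0$. In a suitable frame $\tau=\sum_at_a\,e_{2a-1}\wedge e_{2a}$ with $t_1\ge|t_a|$ for all $a$. With $s_a:=W_{1,2,2a-1,2a}$ we have
\[
w\,t_1\ =\ \lan W\tau,e_1\wedge e_2\ran\ =\ \sum_at_as_a\ \le\ t_1\sum_a|s_a|\,.
\]
Choose signs $\epsilon_a$ with $\epsilon_as_a=|s_a|$, and a unit spinor $\varphi$ with $e_{2a-1}e_{2a}\varphi=\epsilon_a\sqrt{-1}\,\varphi$ for all $a$. Every other product $e_ke_l$, $k<l$, anticommutes with some $e_{2a-1}e_{2a}$, so it maps $\varphi$ into the orthogonal complement of $\mathbb{C}\varphi$. Thus
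\[
\mu\ \ge\ |\lan B_{12}\varphi,\sqrt{-1}\,\varphi\ran|\ =\ \frac12\sum_a|s_a|\ \ge\ \frac w2\,.\qedhere
\]
\end{proof}

In all our examples the $e_i\wedge e_j$ are eigenvectors of $K$. Then they are eigenvectors of $W$ too, with the eigenvalues $w_{ij}=K_{ijij}-A_{ii}-A_{jj}$. We put $w_{ii}:=0$.

\begin{lem}\label{diag}
If $W(e_i\wedge e_j)=w_{ij}\,e_i\wedge e_j$ for all $i,j$, then $H=\frac12\sum_{i<j}w_{ij}^2$, and $2\beta$ is the largest eigenvalue of the $n\times n$ matrix $(w_{ij})$.
\end{lem}

\begin{proof}
We have $B_{ij}=-\frac12w_{ij}e_ie_j$. This gives the formula for $H$, and also $e_i(\cB\Phi)_i=\frac12\sum_jw_{ij}\,e_j\Phi_j$ for each $i$.
\end{proof}

%---------------------------------------------------------------
\section{The sharp estimate for manifolds with divergence free Weyl tensor}\noindent
%---------------------------------------------------------------
The twistor operator $\cD:\Gamma(S)\to\Gamma(\cT)$ has the components $\cD_i\psi=\nabla_i\psi+\frac1ne_iD\psi$. The Schr\"odinger--Lichnerowicz formula gives
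\begin{equation}\label{SL}
\int_{M^n}|\cD\psi|^2\ =\ \int_{M^n}\Big(\frac{n-1}{n}|D\psi|^2-\frac R4|\psi|^2\Big)\,.
\end{equation}
For a smooth real function $f$ we put $Z^f_j:=\sum_i\big(\nabla_i(fB)\big)(e_i,e_j)$. These endomorphisms are anti-selfadjoint, and they vanish if $fW$ is divergence free. For $f=1$ the next formula is contained in \cite[Lemma 3.1]{FK} and \cite[Section 4]{K2}.

\begin{lem}\label{int}
Without any assumption on $W$, every spinor field $\psi$ satisfies
\[
\int_{M^n}f\lan\cB\cD\psi,\cD\psi\ran\ =\ \frac12\int_{M^n}f\lan H\psi,\psi\ran+\int_{M^n}\sum_j\lan Z^f_j\psi,\cD_j\psi\ran\,.
\]
\end{lem}

\begin{proof}
The vector field $\sum_{i,j}\lan fB_{ij}\nabla_j\psi,\psi\ran e_i$ has the divergence
\[
\sum_j\lan Z^f_j\nabla_j\psi,\psi\ran+\frac f2\sum_{i,j}\lan B_{ij}C_{ij}\psi,\psi\ran+f\lan\cB\nabla\psi,\nabla\psi\ran\,.
\]
Differentiating \eqref{B} gives $\sum_jZ^f_je_j=0$. Hence the first term equals $-\sum_j\lan\cD_j\psi,Z^f_j\psi\ran$. The second one is $-\frac f2\lan H\psi,\psi\ran$ by \eqref{BC}. In the third one we may replace $\nabla\psi$ by $\cD\psi$, because their difference lies in $\cT^\perp$. Now integrate.
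\end{proof}

Suppose that $W$ is divergence free and that $D^2\psi=\lambda^2\psi$. Formula \eqref{SL} and Lemma \ref{int} with $f=1$ yield
\begin{equation}\label{chain}
\int_{M^n}\Big(\frac{n-1}{n}\lambda^2-\frac R4\Big)|\psi|^2\ \ge\ \frac1{\beta_0}\int_{M^n}\lan\cB\cD\psi,\cD\psi\ran\ =\ \frac1{2\beta_0}\int_{M^n}\lan H\psi,\psi\ran\,.
\end{equation}
Together with Lemma \ref{alg} this proves our main theorem.

\begin{thm}\label{main}
On a compact Riemannian spin manifold with divergence free Weyl tensor $W\not\equiv0$, every eigenvalue $\lambda$ of the Dirac operator satisfies
\begin{equation}\label{beta}
\lambda^2\ \ge\ \frac{n}{4(n-1)}\min_{M^n}\Big(R+\frac{2\nu}{\beta_0}\Big)\ \ge\ \frac{n}{4(n-1)}\Big(R_0+\frac{2\nu_0}{\beta_0}\Big)\,.
\end{equation}
In particular,
\begin{equation}\label{mu}
\lambda^2\ \ge\ \frac{n}{4(n-1)}\Big(R_0+\frac{4\nu_0}{(n-2)w_0}\Big)\ \ge\ \frac{n}{4(n-1)}\Big(R_0+\frac{2\nu_0}{(n-2)\mu_0}\Big)\,.
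\end{equation}
\end{thm}

The theorem applies to all compact Einstein spin manifolds of nonconstant sectional curvature. To compare it with \eqref{old}, let $\Lambda$ be the right side of \eqref{old} with Kirchberg's constant $\varepsilon_n=\frac n{n-1}$. Write $\Lambda=\frac{n}{4(n-1)}(R_0+4y)$. Then $y\ge0$ and
\[
\nu_0^2\ =\ 4(n-1)^2\mu_0^2\;y\,\Big(y+\frac\Lambda n\Big)\,.
\]
If $\Lambda\ge0$, it follows that $4y\le\frac{2\nu_0}{(n-1)\mu_0}$. So even the last bound in \eqref{mu} is strictly larger than $\Lambda$ whenever $\nu_0>0$ and $\Lambda\ge0$. For $R_0>0$ the same equation gives $y\le\frac{\nu_0^2}{(n-1)\mu_0^2R_0}$, which is of second order in $\nu_0/\mu_0$.

\begin{prop}\label{prod}
Let $2\le p\le q$ and $n=p+q$. Let $M^n=M_1^p\times M_2^q$, where each factor is a round sphere of any radius or a flat torus with the trivial spin structure, and at least one factor is a sphere. Then $\nu_0>0$, the first eigenvalue of $D^2$ equals both bounds in \eqref{beta}, and
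\[
w_0\ =\ 2\mu_0\,,\qquad\beta_0\ =\ \frac{n(p-1)}{q}\,\mu_0\,.
\]
For $p=q$ it also equals both bounds in \eqref{mu}.
\end{prop}

\begin{proof}
Let $\kappa_1,\kappa_2$ be the sectional curvatures of the factors. In an adapted frame, $w_{ij}$ $(i\ne j)$ takes a value $\alpha_1$ on $M_1$, a value $\alpha_2$ on $M_2$, and a value $\alpha_{12}$ on mixed pairs. The rows of $(w_{ij})$ sum to zero, and $\alpha_1+\alpha_2-2\alpha_{12}=\kappa_1+\kappa_2$. With $c:=\frac{\kappa_1+\kappa_2}{(n-1)(n-2)}>0$ this means
\[
\alpha_1=c\,q(q-1)\,,\qquad\alpha_2=c\,p(p-1)\,,\qquad\alpha_{12}=-c\,(p-1)(q-1)\,.
\]
The eigenvalues of $(w_{ij})$ are $-\alpha_1$, $-\alpha_2$, $0$ and $(p-1)\alpha_1+(q-1)\alpha_2$. Lemma \ref{diag} gives
\[
\beta_0=\frac c2\,n(p-1)(q-1)\,,\qquad\nu_0=\frac{c^2}{4}\,pq(p-1)(q-1)(n-1)(n-2)\,.
\]
Thus $2\nu_0/\beta_0=\frac{pq}{n}(\kappa_1+\kappa_2)$. Since $R=p(p-1)\kappa_1+q(q-1)\kappa_2$, we get
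\[
\frac{n}{4(n-1)}\Big(R+\frac{2\nu_0}{\beta_0}\Big)\ =\ \frac{p^2\kappa_1}{4}+\frac{q^2\kappa_2}{4}\,.
\]
The two summands are the first eigenvalues of $D^2$ on the factors, so their sum is the first eigenvalue of $D^2$ on $M^n$.

It remains to compute $\mu_0$. We have $w_0=\alpha_1$. Put $t:=\sqrt{\alpha_2/\alpha_1}\le1$, and let $T_\pm$ be the identity on $TM_1$ and multiplication by $\pm t$ on $TM_2$. Because $|\alpha_{12}|\le t\alpha_1$, there is an $s\in[0,1]$ such that
\[
W(X\wedge Y)\ =\ \alpha_1\big(s\,T_+X\wedge T_+Y+(1-s)\,T_-X\wedge T_-Y\big)
\]
for all $X,Y$. Clifford multiplication by $U\wedge V$ has norm at most $|U||V|$. Hence $2\mu_0\le\alpha_1$, and Lemma \ref{alg} gives equality.
\end{proof}

\begin{cor}
Let $c_n$ be the largest constant such that $\lambda^2\ge\frac{n}{4(n-1)}(R_0+c_n\nu_0/\mu_0)$ holds under the assumptions of Theorem \ref{main}. Then
\[
c_n=\frac2{n-2}\quad(n\text{ even})\,,\qquad\frac2{n-2}\le c_n\le\frac{2(n+1)}{n(n-3)}\quad(n\text{ odd})\,.
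\]
\end{cor}

On the Einstein manifold $S^2\times S^2$ the formulas above give $\nu_0=R^2/24$ and $\mu_0=R/12$. The two versions of \eqref{old} then yield $3R/8$ and approximately $0.397R$, while \eqref{mu} yields the true value $R/2$. (In \cite{FK} the value $R/2$ is derived from \eqref{old}, but with $\nu_0^+=R^2/6$ and $\mu_0^2=R^2/72$, which do not agree with the definitions of these numbers.)

\begin{cor}\label{van}
If $W$ is divergence free, $R_0\le0$ and $4\nu_0>(n-2)\,w_0|R_0|$, then $\ker D=0$. For even $n$ the strict inequality cannot be weakened to $\ge$.
\end{cor}

\begin{proof}
The first assertion follows from \eqref{mu}. For the second one, take a product of $n/2$ compact surfaces of curvature $-1$ with odd spin structures. Each factor carries a harmonic spinor \cite{At}, and so does the product. Here $R=-n$ and $W=K+\frac1{n-1}$. Hence $w_{ij}=-\frac{n-2}{n-1}$ for $n/2$ pairs $i<j$, and $w_{ij}=\frac1{n-1}$ for the other $n(n-2)/2$ pairs. We obtain $w_0=\frac1{n-1}$ and $4\nu_0=\frac{n(n-2)}{n-1}=(n-2)w_0|R|$.
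\end{proof}

Hijazi's conformal method \cite{Hi} can be combined with our argument.

\begin{thm}\label{conf}
Let $W$ be divergence free, and let $u$ be a smooth function with $e^{(n-1)u}\ge\beta$. Denote by $\bar R$ the scalar curvature of $\bar g=e^{2u}g$. Then every eigenvalue of the Dirac operator of $g$ satisfies
\[
\lambda^2\ \ge\ \frac{n}{4(n-1)}\min_{M^n}\big(e^{2u}\bar R+2e^{-(n-1)u}\nu\big)\,.
\]
\end{thm}

\begin{proof}
The divergence of the Weyl tensor transforms according to
\[
\bar\nabla_aW^a{}_{bcd}\ =\ \nabla_aW^a{}_{bcd}+(n-3)(\partial_au)W^a{}_{bcd}\,.
\]
So $f\bar W$ is divergence free with respect to $\bar g$ for $f:=e^{-(n-3)u}$. Moreover, $\bar\beta=e^{-2u}\beta$ and $\bar\nu=e^{-4u}\nu$; in particular $f\bar\beta\le1$. If $D\psi=\lambda\psi$, then $\varphi:=e^{-(n-1)u/2}\psi$ solves $\bar D\varphi=\lambda e^{-u}\varphi$. Applying \eqref{SL} and Lemma \ref{int} to $\bar g$, $f$ and $\varphi$, we find
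\[
\int_{M^n}\Big(\frac{n-1}{n}\lambda^2e^{-2u}-\frac{\bar R}{4}-\frac{f\bar\nu}{2}\Big)|\varphi|^2\,dv_{\bar g}\ \ge\ 0\,.
\]
Hence the bracket is nonnegative at some point.
\end{proof}

Hijazi's inequality is the same estimate without the term containing $\nu$. Adding a constant to $u$ does not change $e^{2u}\bar R$, so the condition on $u$ can always be met. Thus Theorem \ref{conf} is strictly stronger than Hijazi's inequality if $\nu_0>0$.

%---------------------------------------------------------------
\section{The limiting case in dimension four}\noindent
%---------------------------------------------------------------
Let $n=4$, and let $S^+$ be the half spinor bundle on which $\Lambda^2_-$ acts trivially. Every nonzero eigenvalue of $D^2$ occurs on both $S^+$ and $S^-$. We denote by $w_1,w_2,w_3$ the eigenvalues of $W^+$ on $\Lambda^2_+$ and by $w^+$ the largest of them. We put $w_0^+:=\max w^+$ and $|W^+|^2:=w_1^2+w_2^2+w_3^2$.

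On $S^+$ the endomorphisms $B_{ij}$ and $Z^f_j$ depend on $W^+$ only. A selfdual $2$-form of length one acts on $S^+$ with square $-2$, so $H=|W^+|^2$ there. For $\psi\in\Gamma(S^+)$, Lemma \ref{alg} applied to $W^+$ gives $\lan\cB\cD\psi,\cD\psi\ran\le w^+|\cD\psi|^2$. Therefore, if $W^+$ is divergence free, \eqref{chain} holds on $S^+$ with $w_0^+$ in place of $\beta_0$. This proves the inequality in the following theorem.

\begin{thm}\label{four}
Let $M^4$ be a compact Riemannian spin manifold such that $W^+$ is divergence free and has no zeros. Then every eigenvalue $\lambda^2$ of $D^2$ on $S^+$ satisfies
\begin{equation}\label{plus}
\lambda^2\ \ge\ \frac{R_0}{3}+\frac{2\min|W^+|^2}{3\,w_0^+}\,.
\end{equation}
Equality holds if and only if $R$ is constant, $M^4$ or a double covering of it is K\"ahler for the given orientation, and $\lambda^2=\max(R/2,0)$.
\end{thm}

In particular, \eqref{plus} contains Kirchberg's estimate \cite{K1} for K\"ahler surfaces of constant positive scalar curvature. The frame computation in the proof follows the method of Derdzi\'nski \cite{De}. A more general rigidity theorem for the case where $w^+$ is a simple eigenvalue is due to Catino and Dameno \cite{CD}.

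\begin{proof}
On a K\"ahler surface $W^+$ has the eigenvalues $R/6,-R/12,-R/12$. For constant $R\ne0$ the right side of \eqref{plus} is therefore $\max(R/2,0)$. It remains to show that equality forces $R$ to be constant and the metric to be K\"ahler up to a double covering.

Let $\psi\in\Gamma(S^+)$ be an eigenspinor of $D^2$ for which equality holds. By unique continuation, $\psi\ne0$ on a dense set. So \eqref{chain} shows that $R$ and $|W^+|$ are constant, and that $w^+=w_0^+$ wherever $\cD\psi\ne0$. If $\cD\psi$ vanished on an open set, Lemma \ref{int} with $f\ge0$ supported in that set would give $H\psi=0$ there, which is impossible. Hence $w^+$ is constant. Since $W^+$ is trace free, all the $w_i$ are constant.

Choose local eigenforms $\omega_i=g(J_i\cdot,\cdot)$ of $W^+$, where the $J_i$ are almost complex structures with $J_1J_2=J_3$. We identify $1$-forms and vectors, and all formulas hold under cyclic permutation of the indices. Write
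\[
\nabla J_1=\xi_3\otimes J_2-\xi_2\otimes J_3\,,\qquad d_1:=w_2-w_3\,.
\]
From $W^+=\frac12\sum_iw_i\,\omega_i\otimes\omega_i$ we get
\[
\nabla W^+\ =\ \frac12\sum_{\rm cycl}d_3\,\xi_3\otimes(\omega_1\otimes\omega_2+\omega_2\otimes\omega_1)\,.
\]
Thus $W^+$ is divergence free exactly if $d_3J_2\xi_3+d_2J_3\xi_2=0$. Equivalently, there is a vector field $\theta$ with $d_i\xi_i=J_i\theta$ for $i=1,2,3$.

Suppose that the $w_i$ are distinct. Then the $J_i$ are unique up to an even number of sign changes. These do not affect $\theta$, so $\theta$ is globally defined. The curvature of $\Lambda^2_+$ is given by $d\xi_3+\xi_1\wedge\xi_2=-K(\omega_3)$. We have
\[
\xi_3\circ J_3=\frac{\theta}{d_3}\,,\qquad\sum_k(\nabla_kJ_3)e_k=J_1\xi_2-J_2\xi_1=-\frac{d_3}{d_1d_2}J_3\theta\,,
\]
and consequently
\[
\lan d\xi_3,\omega_3\ran=\sum_k(\nabla_k\xi_3)(J_3e_k)=\frac{\dv\theta}{d_3}+\frac{|\theta|^2}{d_1d_2}\,,\qquad\lan\xi_1\wedge\xi_2,\omega_3\ran=\frac{|\theta|^2}{d_1d_2}\,.
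\]
It follows that
\begin{equation}\label{theta}
\dv\theta+\frac{2d_3^2}{d_1d_2d_3}|\theta|^2\ =\ -2d_3\Big(w_3+\frac R{12}\Big)\,.
\end{equation}
The cyclic sum of the right sides is zero. Integrating the cyclic sum over $M^4$, we conclude that $\theta=0$. Then \eqref{theta} gives $w_1=w_2=w_3=-R/12$, a contradiction.

So we may assume $d_1=0$ and $d_2=-d_3\neq0$. Then $\theta=0$, hence $\xi_2=\xi_3=0$. Therefore $J_1$ is parallel, and it is globally defined up to sign.
\end{proof}

\begin{cor}
Let $M^4$ have divergence free Weyl tensor and $\nu_0>0$. If an eigenvalue of $D^2$ equals the last bound $\frac13(R_0+\nu_0/\mu_0)$ in \eqref{mu}, then the universal covering of $M^4$ is $S^2\times S^2$ or $S^2\times\R^2$ with round spheres. Both cases occur, with arbitrary radii.
\end{cor}

\begin{proof}
We orient $M^4$ so that $\lambda^2$ occurs on $S^+$. We have $\nu_0\le|W^+|^2$, and Lemma \ref{alg} applied to $\pm W$ gives $|w_i|\le2\mu_0$. Hence equality holds in \eqref{plus}, and $w_0^+=2\mu_0\ge|w_i|$. By Theorem \ref{four} the $w_i$ are $R/6,-R/12,-R/12$, so $R>0$ and $\lambda^2=R/2$.

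Then $\lambda^2$ also occurs on $S^-$, and the same argument applies to the opposite orientation. The universal covering thus has two parallel complex structures of opposite orientations, and so it is a product of two surfaces. Their curvatures $\kappa_1\ge\kappa_2$ are constant, because $\kappa_1+\kappa_2=R/2$ is constant.

Suppose $\kappa_2<0$. Then the splitting of the tangent bundle descends to $M^4$, and $D=D_1+D_2$ with anticommuting symmetric operators. If $\nabla^1$ denotes the derivative along the first factor, then $D_1^2=(\nabla^1)^*\nabla^1+\kappa_1/2$ and $|D_1\psi|^2\le2|\nabla^1\psi|^2$. Hence $D^2\ge D_1^2\ge\kappa_1>R/2$, a contradiction. The last assertion is part of Proposition \ref{prod}.
\end{proof}

%---------------------------------------------------------------
\section{Estimates in case of an arbitrary Weyl tensor}\noindent
%---------------------------------------------------------------
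We now drop the assumption on the divergence of $W$. Put $Z_j:=Z^1_j$. As in \cite{K2}, let $\eta$ be the maximum over $M^n$ of the largest eigenvalue of $\sum_jZ_j^*Z_j$. It vanishes exactly if $W$ is divergence free.

Let $\psi$ be an eigenspinor of $L^2$-norm one, and let $x$ be the $L^2$-norm of $\cD\psi$. Lemma \ref{int} and the Cauchy--Schwarz inequality give $\nu_0\le2\beta_0x^2+2\sqrt\eta\,x$. Hence $x\ge x_0$, where $x_0\ge0$ solves
\begin{equation}\label{x0}
\nu_0\ =\ 2\beta_0x_0^2+2\sqrt\eta\,x_0\,.
\end{equation}
By \eqref{SL} we have $\lambda^2\ge\frac{n}{4(n-1)}(R_0+4x_0^2)$. Solving \eqref{x0}, we arrive at the general estimate.

\begin{thm}\label{gen}
On every compact Riemannian spin manifold with $\nu_0>0$, the eigenvalues of the Dirac operator satisfy
\begin{equation}\label{general}
\lambda^2\ \ge\ \frac{n}{4(n-1)}\bigg(R_0+\frac{4\nu_0^2}{\big(\sqrt\eta+\sqrt{\eta+2\beta_0\nu_0}\,\big)^2}\bigg)\,.
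\end{equation}
In particular, $\ker D=0$ if $R_0\le0$ and $\nu_0>\frac12\beta_0|R_0|+\sqrt{\eta|R_0|}$. In both statements $\beta_0$ may be replaced by $\frac{n-2}2w_0$ or by $(n-2)\mu_0$.
\end{thm}

For $\eta=0$ this is \eqref{new}. Kirchberg's bound for arbitrary Weyl tensors \cite[Corollary 4.3]{K2} is
\begin{equation}\label{Kgen}
\lambda^2\ \ge\ \frac{1}{8(n-1)}\Big(2nR_0-R'+\sqrt{R'^2+\tfrac{8n}{n-1}(\nu_0/\mu_0)^2}\Big)\,,\quad R':=R_0+\frac{4\eta}{(n-1)\mu_0^2}\,.
\end{equation}
The next corollary answers the question in \cite[Remark 4.2]{K2}. Only the case $\nu_0>0$ is of interest: for $\nu_0=0$ the bounds \eqref{old} and \eqref{Kgen} coincide with Friedrich's if $R_0\ge0$, and are negative if $R_0<0$.

\begin{cor}
Let $\nu_0>0$. The bound \eqref{general} is strictly larger than \eqref{Kgen} whenever the latter is nonnegative. Neither \eqref{Kgen} nor, for divergence free $W$, the estimate \eqref{old} is ever an equality.
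\end{cor}

\begin{proof}
Write the right side of \eqref{Kgen} as $\Lambda=\frac{n}{4(n-1)}(R_0+4y)$. Then $y>0$ and
\[
\nu_0^2\ =\ 8y\Big(\eta+(n-1)^2\mu_0^2\Big(y+\frac\Lambda n\Big)\Big)\,.
\]
On the other hand, \eqref{x0} and Lemma \ref{alg} imply
\[
\nu_0^2\ \le\ 8x_0^2\big(\eta+\beta_0^2x_0^2\big)\ <\ 8x_0^2\big(\eta+(n-1)^2\mu_0^2x_0^2\big)\,.
\]
For $\Lambda\ge0$ we conclude that $x_0^2>y$. The comparison with \eqref{old} was made in Section 3.
\end{proof}

Finally we show that $\eta$ cannot be omitted, and that \eqref{general} is asymptotically sharp for large $\eta$.

\begin{prop}\label{torus}
For every $n\ge4$ there is a sequence of metrics of constant scalar curvature $R<0$ on the torus $T^n$, each admitting a nontrivial harmonic spinor, such that $\nu_0$, $\beta_0$ and $\mu_0$ converge to positive numbers and
\[
R\to0\,,\qquad\frac{\eta\,|R|}{\nu_0^2}\to1\,.
\]
\end{prop}

\begin{proof}
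For $N\in\mathbb{N}$ define $0<a<b$ by $ab=1$ and $b/\ell=1+1/N$, where $\ell:=\sqrt{b^2-a^2}$. Then $a\to0$ as $N\to\infty$. On $\R^n/(4\pi N\mathbb{Z})^n$ we declare the frame
\begin{align*}
e_1&=\sqrt{b+a}\,(\cos x_3\,\partial_1+\sin x_3\,\partial_2)\,,&e_3&=\ell\,\partial_3\,,\\
e_2&=\sqrt{b-a}\,(-\sin x_3\,\partial_1+\cos x_3\,\partial_2)\,,&e_j&=\partial_j\quad(j\ge4)
\end{align*}
to be orthonormal. We use the spin structure and the trivialization of $S$ defined by this frame. The nonzero brackets are $[e_2,e_3]=(b-a)e_1$ and $[e_3,e_1]=(b+a)e_2$, so the first three vectors form a Milnor frame of the Euclidean motion group \cite{Mi}. The Levi-Civita connection is determined by
\[
\nabla_1e_2=m_1e_3\,,\quad\nabla_2e_3=m_2e_1\,,\quad\nabla_3e_1=m_3e_2\,,\qquad(m_1,m_2,m_3)=(a,-a,b)\,,
\]
together with $\nabla_ie_i=0$ and the product structure. Hence $\nabla_1\psi=e_1(\psi)+\frac{m_1}2e_2e_3\psi$, and cyclically. For a constant $\psi_0\neq0$, the spinor field
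\[
\psi\ :=\ \exp\Big(-\frac{b\,x_3}{2\ell}\,e_1e_2\Big)\psi_0
\]
is well defined on the torus and satisfies $\nabla_j\psi=0$ for $j\ge3$. Thus $D\psi=\frac a2(e_1e_2e_3-e_2e_3e_1)\psi=0$.

The curvature operator is diagonal, and its only nonzero entries are
\[
K_{1212}=a^2\,,\qquad K_{1313}=-2-a^2\,,\qquad K_{2323}=2-a^2\,.
\]
So $R=-2a^2$. Up to terms of order $a^2$, the nonzero $w_{ij}$ are
\[
w_{23}=-w_{13}=\frac{2(n-3)}{n-2}\,,\qquad w_{1j}=-w_{2j}=\frac2{n-2}\quad(j\ge4)\,.
\]
Therefore $\beta_0$ and $\mu_0$ have positive limits, and Lemma \ref{diag} gives $\nu_0\to\nu_\infty:=\frac{4(n-3)}{n-2}$.

Differentiating $B_{ij}=-\frac12w_{ij}e_ie_j$, we obtain $Z_j=0$ for $j\ge4$ and
\[
Z_1=z_1\,e_2e_3\,,\qquad z_1=\tfrac12\big(m_2(w_{12}-w_{23})+m_3(w_{13}-w_{23})\big)\,,
\]
and cyclically. Hence $z_1=-\frac b2\nu_\infty+O(a)$, $z_2=\frac b2\nu_\infty+O(a)$ and $z_3=O(a)$. It follows that $\eta|R|=2a^2(z_1^2+z_2^2+z_3^2)\to\nu_\infty^2$.
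\end{proof}

Along this sequence $\lambda=0$ is an eigenvalue, while the right sides of \eqref{old} and \eqref{new} have positive limits. So both estimates fail without a hypothesis on the divergence of $W$. The same is true of every bound that depends continuously on $R_0,\nu_0,\beta_0,\mu_0$ and exceeds Friedrich's whenever $\nu_0>0$. Moreover, the second summand in the bracket of \eqref{general} equals $|R|(1+o(1))$ along the sequence. Hence it cannot be multiplied by any constant larger than one, either for $\eta=0$ (Proposition \ref{prod}) or in the range $\eta/(\beta_0\nu_0)\to\infty$.

\smallskip
\noindent{\footnotesize Statements in \cite{FK} and \cite{K2} are quoted from the arXiv versions.}
\end{document}
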